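\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\KM}{\mathit{KM}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Pot}{\mathrm{P}}
\newcommand{\En}{\mathrm{E}}
\newcommand{\Cf}{\mathrm{C}_f}

\begin{document}

\title{Energy randomness in noncomputable dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Rute proved, for computable $s$, that $X\in2^\omega$ is $s$-energy random if and only if $\sum_n 2^{sn-\KM(X\uh n)}<\infty$. They asked what happens for noncomputable $s$. We determine the dimensions for which their theorem is true. Convergence of the series implies $s$-energy randomness exactly when $s$ is $K$-trivial. The full equivalence holds exactly when $s$ is $K$-trivial and has a computable approximation that descends slowly. For left-c.e.\ $s$ this amounts to $K$-triviality, and for right-c.e.\ $s$ it amounts to being computable from both halves of a Martin-L\"of random sequence. We also characterize $f$-energy randomness for every computable $f$, removing both of the further hypotheses in their general theorem.
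\end{abstract}

\maketitle

\section{Introduction}

Martin-L\"of randomness makes sense for every measure on $2^\omega$, computable or not. One can therefore grade the randomness of a sequence by asking how diffuse a measure can be while still making the sequence random. Reimann \cite{Rei} carried this out for the measures that appear in Frostman's lemma. Diamondstone and Kjos-Hanssen \cite{DK} used potential theory instead: for $s\in(0,1)$, they call $X$ \emph{$s$-energy random} if it is random for a measure of finite Riesz $s$-energy. They showed that every $\log_2(3/2)$-energy random sequence belongs to a Martin-L\"of random closed set. Energy estimates also underlie the work of Allen, Bienvenu, and Slaman \cite{ABS} on the zeros of random Brownian paths.

Miller and Rute \cite[Theorem~1.1]{MR} described this notion in terms of a priori complexity. For computable $s$, a sequence $X$ is $s$-energy random if and only if
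\begin{equation}\label{eq:s}
\sum_{n\in\omega}2^{sn-\KM(X\uh n)}<\infty.
\end{equation}
In \cite[Section~7]{MR} they ask whether this remains true for noncomputable $s$. The purpose of this paper is to identify all $s$ for which it does. Recall that a real is \emph{$K$-trivial} if its binary expansion $S$ satisfies $K(S\uh n)\le K(n)+O(1)$.

\begin{thm}\label{thm:s}
Let $s\in(0,1)$ be arbitrary.
\begin{enumerate}
\item Every sequence satisfying \eqref{eq:s} is $s$-energy random if and only if $s$ is $K$-trivial.
\item The $s$-energy random sequences are exactly those satisfying \eqref{eq:s} if and only if $s$ is $K$-trivial and descends slowly.
\end{enumerate}
\end{thm}

Slow descent (Definition~\ref{def:slow}) is a condition on computable approximations to $s$. It leaves increases free and limits decreases in terms of the square roots of the increments of Chaitin's $\Omega$. For one-sided approximations it leads to known classes. A \emph{$1/2$-base} is a real computable both from the even bits and from the odd bits of some Martin-L\"of random sequence. The $1/2$-bases were characterized by Greenberg, Miller, and Nies \cite{GMN}. They are $K$-trivial and include noncomputable reals.

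\begin{cor}\label{cor:main}
Condition \eqref{eq:s} characterizes $s$-energy randomness whenever $s$ is a $1/2$-base. For left-c.e.\ $s$, it does so if and only if $s$ is $K$-trivial. For right-c.e.\ $s$, it does so if and only if $s$ is a $1/2$-base. There is an $s$ such that the characterization is true in dimension $s$ and false in dimension $1-s$.
\end{cor}

Miller and Rute derive their theorem from one about $f$-energy randomness for a computable $f\colon\omega\to[0,\infty)$, where $f(n)=2^{sn}$ gives the case above. Write $|f|=\sum_n f(n)2^{-n}$. They prove \cite[Theorem~6.1]{MR} that $X$ is $f$-energy random if and only if
\begin{equation}\label{eq:f}
\sum_{n\in\omega}f(n)2^{-\KM(X\uh n)}<\infty,
\end{equation}
provided that $|f|$ is computable and $f$ is \emph{amicable}, meaning that $f(k)$ is at most a constant times $\sum_n f(k+1+n)2^{-n}$. The cases $|f|=0$ and $|f|=\infty$ are trivial \cite[Remarks~3.7 and~3.8]{MR}. We settle all the others.

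\begin{thm}\label{thm:f}
Let $f\colon\omega\to[0,\infty)$ be computable, with $0<|f|<\infty$.
\begin{enumerate}
\item A sequence $X$ is $f$-energy random if and only if it is Martin-L\"of random or
\[
\sum_{n\in\omega}f(n)2^{-\KM^{|f|}(X\uh n)}<\infty,
\]
where the real $|f|$ is used as an oracle.
\item The unrelativized condition \eqref{eq:f} characterizes $f$-energy randomness if and only if $|f|$ is $K$-trivial.
\end{enumerate}
\end{thm}

Thus amicability is never needed, and $K$-triviality is the exact replacement for the computability of $|f|$.

Several ideas come from earlier work. We follow Miller and Rute in passing through capacity and building a left-c.e.\ measure with large potential on a given open set. Their dynamic weights are replaced by a greedy procedure, whose analysis resembles the classical one for Leja points. The counterexamples of Section~\ref{sec:sufficient} adapt the delayed insertion of zeros from the no-gap theorem of Bienvenu and Downey \cite{BD}. The square-root cost and its relation to the halves of $\Omega$ are due to Greenberg, Miller, and Nies \cite{GMN}.

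\section{Effective randomness}

We refer to \cite{DH} for background. Let $\lambda$ be the fair-coin measure, and let $\lambda_\sigma$ be its normalized restriction to the cylinder $[\sigma]$. For a set $H$ of strings, $[H]$ is the union of the corresponding cylinders. Measures are finite Borel measures on $2^\omega$, and $\|\mu\|=\mu(2^\omega)$. The symbol $\lesssim$ denotes inequality up to a constant factor, which may depend on the sequences, measures, and parameters that have been fixed.

Put $\M=2^{-\KM}$ and $\m=2^{-K}$, and similarly with an oracle $A$. Every $A$-left-c.e.\ measure is $\lesssim\M^A$ on cylinders, and every summable $A$-left-c.e.\ nonnegative function on strings is $\lesssim\m^A$.

If $B$ computes $\mu$, the usual relativized tests define \emph{$\mu$-randomness relative to $B$}. A sequence is \emph{$\mu$-random} if it is $\mu$-random relative to some $B$ that computes $\mu$ \cite{RS}. This agrees with the definition by uniform tests \cite{DM}. We may always normalize $\mu$ to be a probability measure. The following facts are standard.
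\begin{enumerate}
\item[(R1)] If $X$ is $\mu$-random relative to $B$, then $\M^B(X\uh n)\lesssim\mu[X\uh n]$. Moreover, $F(X)<\infty$ for every $B$-lower semicomputable $F\ge0$ with $\int F\,d\mu<\infty$.
\item[(R2)] Let $B\mapsto\mu_B$ be a total computable map from oracles to probability measures. Uniformly in $B$, there is a $\Sigma^0_1[B]$-class $U^B$ with $\mu_B(U^B)\le1/2$ that contains every sequence that is not $\mu_B$-random relative to $B$.
\end{enumerate}
We need two facts about $K$-triviality.
\begin{enumerate}
\item[(K1)] If $A$ is $K$-trivial, then $A$ is $\Delta^0_2$ and $\m^A\lesssim\m$ (Chaitin, and Nies \cite{Nies}, respectively).
\item[(K2)] If $A$ is not $K$-trivial, then some Martin-L\"of random $W\ge_T A$ is not random relative to $A$.
\end{enumerate}
For (K2), the Ku\v{c}era--G\'acs theorem gives a random $W\ge_TA$. By Hirschfeldt, Nies, and Stephan \cite{HNS}, a set $A$ that is computable from an $A$-random sequence is $K$-trivial.

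\subsection*{Potential and energy}

Let $e_n(\mu)=\sum_{|\sigma|=n}\mu[\sigma]^2$. The \emph{$f$-potential} and \emph{$f$-energy} of $\mu$ are
\[
\Pot_f\mu(X)=\sum_n f(n)\mu[X\uh n],\qquad \En_f(\mu)=\int\Pot_f\mu\,d\mu=\sum_n f(n)e_n(\mu).
\]
We use the same formula for the potential of a semimeasure, so \eqref{eq:f} reads $\Pot_f\M(X)<\infty$. For any two measures,
\[
\int\Pot_f\mu\,d\nu=\sum_\sigma f(|\sigma|)\mu[\sigma]\nu[\sigma]=\int\Pot_f\nu\,d\mu .
\]
A sequence is \emph{$f$-energy random} if it is $\mu$-random for some $\mu$ with $\En_f(\mu)<\infty$. When $f(n)=2^{sn}$ we write $\Pot_s$ and $\En_s$. For every $s\in(0,1)$, finiteness of $\En_s$ is equivalent to finiteness of the Riesz $s$-energy \cite[Section~3.1]{MR}, so this case is $s$-energy randomness.

The next observation is essentially \cite[Proposition~3.5]{MR}.

\begin{prop}\label{prop:easy}
Let $X$ be $\mu$-random relative to $B$, and let $\En_f(\mu)<\infty$. If $f$ is left-c.e.\ in $B$, then $\Pot_f\M^A(X)<\infty$ for every $A\le_TB$.
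\end{prop}
\begin{proof}
Apply (R1) with $F=\Pot_f\mu$, and use $\M^A\lesssim\M^B$.
\end{proof}

\section{Capacity}

Throughout this section, $0<|f|<\infty$, and $A$ is an oracle that computes both $f$ and $|f|$. We use the energy definition of the capacity of an open set $V$:
\[
\Cf(V)=\sup\{1/\En_f(\nu)\colon \nu\text{ is a probability measure and }\nu(V)=1\},
\]
with $\Cf(\emptyset)=0$. Since $e_n(\nu)\ge2^{-n}$, we have $\Cf(V)\le1/|f|$.

\begin{lem}\label{lem:greedy}
Uniformly in a $\Sigma^0_1[A]$-class $V$, the oracle $A$ can enumerate strings $\sigma_i$ and positive rationals $b_i$ such that $\eta=\sum_i b_i\lambda_{\sigma_i}$ satisfies
\[
\Pot_f\eta\ge1\text{ on }V,\qquad \|\eta\|\le5\Cf(V),\qquad \En_f(\eta)\le25\Cf(V).
\]
\end{lem}
\begin{proof}
If $|\sigma|\ge|\tau|$, then $\Pot_f\lambda_\tau$ is constant on $[\sigma]$, and $A$ computes its value. Begin with $\eta=0$. When a cylinder is enumerated into $V$, divide it into cylinders $[\sigma]$ of a common length that is at least the length of every string used so far. Treat these in turn.

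For a given $\sigma$, choose a rational $b>0$ with $b\En_f(\lambda_\sigma)\le1$. Compute the constant value of $\Pot_f\eta$ on $[\sigma]$ until it is seen to be greater than $1$ or less than $2$. In the first case we are done with $\sigma$. In the second, add $b\lambda_\sigma$ to $\eta$ and repeat. Each addition raises the value by the same positive amount, so the loop ends. Hence $\Pot_f\eta\ge1$ on $V$ in the limit.

An addition increases $\|\eta\|$ by $b$, and it increases the energy by
\[
2b\int\Pot_f\eta\,d\lambda_\sigma+b^2\En_f(\lambda_\sigma)\le5b.
\]
So $\En_f(\eta)\le5\|\eta\|$ at every step. As $\eta$ is concentrated on $V$, whenever $\eta\ne0$ we get $\|\eta\|\le5\|\eta\|^2/\En_f(\eta)\le5\Cf(V)$. The bounds pass to the limit by monotone convergence.
\end{proof}

Call $X$ \emph{captured} if it lies in each of a uniform sequence of $\Sigma^0_1[A]$-classes $V_k$ with $\Cf(V_k)\lesssim4^{-k}$.

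\begin{lem}\label{lem:captured}
If $X$ is captured, then $\Pot_f\M^A(X)=\infty$. If in addition $A$ is $K$-trivial, then $\Pot_f\M(X)=\infty$ and $\sum_n\sqrt{f(n)\m(X\uh n)}=\infty$.
\end{lem}
\begin{proof}
Let $\eta_k$ be given by Lemma~\ref{lem:greedy} for $V_k$, and put $\eta=\sum_k\eta_k$. Then $\Pot_f\eta(X)=\infty$. We can write $\eta=\sum_\sigma b(\sigma)\lambda_\sigma$, where $b$ is summable and $A$-left-c.e. Hence $\eta\lesssim\M^A$, which proves the first claim.

If $A$ is $K$-trivial, then $b\lesssim\m$ by (K1), so $\eta\lesssim\sum_\sigma\m(\sigma)\lambda_\sigma\lesssim\M$. Also, $\En_f(\eta)^{1/2}\le\sum_k\En_f(\eta_k)^{1/2}<\infty$. The $A$-left-c.e.\ function $\sigma\mapsto f(|\sigma|)\eta[\sigma]^2$ is therefore summable, so it is $\lesssim\m$. Thus $f(n)\eta[X\uh n]\lesssim\sqrt{f(n)\m(X\uh n)}$.
\end{proof}

The compactness and truncation arguments in the next proof are taken from Rute's theorem in \cite[Theorem~4.8]{MR}.

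\begin{lem}\label{lem:tests}
If $X$ is not $f$-energy random, or if $\Pot_f\M(X)=\infty$, then $X$ is captured.
\end{lem}
\begin{proof}
Suppose that $X$ is not $f$-energy random. Reading $B$ as a list of binary expansions of conditional probabilities gives a total computable map $B\mapsto\mu_B$ onto the probability measures. With $U^B$ as in (R2), put
\[
V_k=\bigcap\{U^B\colon\En_f(\mu_B)\le4^k\}.
\]
The intersection runs over a $\Pi^0_1[A]$-class of oracles, so by compactness $V_k$ is $\Sigma^0_1[A]$, uniformly in $k$. It contains $X$. Every probability measure of energy at most $4^k$ gives $V_k$ measure at most $1/2$. Hence $\Cf(V_k)\le4^{-k}$.

Now suppose that $\Pot_f\M(X)=\infty$, and put $V_k=\{Y\colon\Pot_f\M(Y)>4^k\}$. Let $\nu$ be a probability measure concentrated on $V_k$ with finite energy $E$. Let $\nu'$ be its restriction to $Q=\{Y\colon\Pot_f\nu(Y)\le2E\}$, so that $\|\nu'\|\ge1/2$. Every string of positive $\nu'$-measure is a prefix of a member of $Q$, so $\Pot_f\nu'\le2E$ everywhere. Choose a probability measure $\xi$ with $\xi[\sigma]\ge\M(\sigma)$ for all $\sigma$. Then
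\[
4^k/2\le\int\Pot_f\xi\,d\nu'=\int\Pot_f\nu'\,d\xi\le2E.
\]
Therefore $\Cf(V_k)\le4^{1-k}$.
\end{proof}

\begin{cor}\label{cor:positive}
If $\Pot_f\M^A(X)<\infty$, then $X$ is $f$-energy random. If $A$ is $K$-trivial, the same conclusion follows from $\Pot_f\M(X)<\infty$.
\end{cor}

\section{When is convergence sufficient?}\label{sec:sufficient}

We show that $K$-triviality cannot be avoided. The plan is to pad a random sequence so that the series converges but its relativization diverges, while any measure of finite energy that makes the padded sequence random must compute the oracle.

Let $A$ be a real that is not $K$-trivial, and take $W$ as in (K2). Fix uniformly $\Sigma^0_1[A]$-classes $G_d\ni W$ with $\lambda(G_d)\le4^{-d}$. The restrictions of $2^d\lambda$ to the classes $G_d$ add up to a finite $A$-left-c.e.\ measure. So, with a constant independent of $d$ and $\sigma$,
\begin{equation}\label{eq:gain}
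\M^A(\sigma)\gtrsim2^{d-|\sigma|}\quad\text{whenever }[\sigma]\subseteq G_d.
\end{equation}

\begin{lem}\label{lem:pad}
Let $I$ be a computable set of nonempty strings, and let $h\colon I\to\omega\smallsetminus\{0\}$ be $A$-computable. Form $X$ from $W$ by inserting the block $0^{h(\sigma)-1}1$ after each prefix $\sigma$ of $W$ that lies in $I$. Let $\ell(n)$ be the number of bits of $X\uh n$ that come from $W$. Then
\[
\M(X\uh n)\lesssim2^{-\ell(n)}\qquad\text{and}\qquad\M^A(X\uh n)\gtrsim\M^A(W\uh\ell(n)).
\]
\end{lem}
\begin{proof}
If $\theta$ is an $A$-computable monotone map on strings, then $\M^A(\sigma)\lesssim\M^A(\theta(\sigma))$. Indeed, summing $\M^A(\sigma)$ over the minimal $\sigma$ with $\theta(\sigma)\succeq\tau$ defines an $A$-left-c.e.\ semimeasure in $\tau$. The insertion map sends $W\uh\ell(n)$ to an extension of $X\uh n$, which gives the second inequality.

The blocks can be removed without an oracle: copy the input, and each time the output enters $I$, skip past the next $1$. This map sends $X\uh n$ to $W\uh\ell(n)$. Hence $\M(X\uh n)\lesssim\M(W\uh\ell(n))\lesssim2^{-\ell(n)}$, as $W$ is random.
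\end{proof}

\subsection*{Noncomputable dimensions}

\begin{prop}\label{prop:counter-s}
If $s\in(0,1)$ is not $K$-trivial, then some $X$ with $\Pot_s\M(X)<\infty$ is not $s$-energy random.
\end{prop}
\begin{proof}
Take $A=s$, and note that $s$ is irrational. Fix an integer $L\ge3/(1-s)$, and put $\ell_k=Lk^2$. For $k\ge1$ we define $d_k$ from $s$ and $W\uh\ell_k$, using a counter $d$ that starts at $0$. If $[W\uh\ell_k]$ lies in the part of $G_d$ enumerated in $k$ steps, set $d_k=d$ and increase the counter by $1$. Otherwise set $d_k=k$. Then $0\le d_k\le k$ and $\sum_k2^{-d_k}\le3$, and the counter increases infinitely often.

Put $n_0=0$ and $n_k=\lfloor(\ell_k-d_k)/s\rfloor$. After $W\uh\ell_k$, insert a block of length
\[
(n_k-n_{k-1})-(\ell_k-\ell_{k-1})\ge\frac{(1-s)L(2k-1)-k}{s}-1\ge1.
\]
This rule makes sense for any string of length $\ell_k$ in place of $W\uh\ell_k$, so Lemma~\ref{lem:pad} applies. The $k$th block ends at position $n_k$ of the resulting sequence $X$.

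The function $sn-\ell(n)$ falls at rate $1-s$ outside the blocks and rises at rate $s$ inside them. At $n_k$ its value lies in $(-d_k-1,-d_k]$. Summing geometric series,
\[
\Pot_s\M(X)\lesssim\sum_n2^{sn-\ell(n)}\lesssim1+\sum_k2^{-d_k}<\infty.
\]
When the counter increases at step $k$, \eqref{eq:gain} gives $2^{sn_k}\M^s(X\uh n_k)\gtrsim1$. Hence $\Pot_s\M^s(X)=\infty$.

We can describe $X\uh n_k$ by giving $k$, the first $k$ block lengths, and $W\uh\ell_k$. So $\KM(X\uh n_k)\le sn_k+O(k\log(k+1))$. Since $n_k\ge k^2$ and $n_k-n_{k-1}=O(k)$, it follows that $\KM(X\uh n)\le sn+O(n^{2/3})$ for all $n\ge1$.

Suppose that $X$ is $\mu$-random relative to $B$, with $\En_s(\mu)<\infty$. The function $Y\mapsto\sum_{n\ge1}\mu[Y\uh n]/(n^2e_n(\mu))$ has finite $\mu$-integral. So by (R1),
\[
2^{-sn-O(n^{2/3})}\le\M(X\uh n)\lesssim\mu[X\uh n]\lesssim n^2e_n(\mu)\lesssim n^22^{-sn}.
\]
Thus $-\frac1n\log_2e_n(\mu)=s+O(n^{-1/3})$, and $B$ computes $s$. Proposition~\ref{prop:easy} now gives $\Pot_s\M^s(X)<\infty$, a contradiction.
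\end{proof}

\subsection*{Computable \texorpdfstring{$f$}{f}}

\begin{prop}\label{prop:counter-f}
Let $f$ be computable, and suppose that $A=|f|$ is finite and not $K$-trivial. There is an $X$ that is not Martin-L\"of random and has $\Pot_f\M(X)<\infty$ and $\Pot_f\M^A(X)=\infty$.
\end{prop}
\begin{proof}
The tails $T(n)=\sum_{i\ge n}f(i)2^{-i}$ are $A$-computable and decrease to $0$. Since $|f|$ is not computable, $f$ is unbounded, and hence so is $2^nT(n)$. Put
\[
\Delta(z,p,h)=\sum_{i<h}2^{z+i}T(p+i+1).
\]
Then $\Delta(z,p,h)\to\infty$ as $h\to\infty$. Also, $\Delta(z,p,h+1)\le3\Delta(z,p,h)$ for $h\ge1$, and $\Delta(z,p,2)\le3\cdot2^zT(p)$.

Given positions $0=\ell_0<\ell_1<\cdots<\ell_k$, we define block lengths $h_1,\dots,h_k$ recursively, using $A$. Let $z_k=h_1+\cdots+h_{k-1}$ and $p_k=\ell_k+z_k$. For $h=2,3,\dots$, confirm either that $\Delta(z_k,p_k,h)>2^{-k}$ or that $\Delta(z_k,p_k,h)<2^{1-k}$. Let $h_k$ be the first $h$ for which we confirm the former. If $2^{z_k}T(\ell_k)<2^{-k}$, then
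\begin{equation}\label{eq:Delta}
2^{-k}<\Delta(z_k,p_k,h_k)\le6\cdot2^{-k}.
\end{equation}

Since $W\ge_TA$, there is a functional $\Gamma$ such that $\Gamma^W(\ell_1,\dots,\ell_{k-1})$ is always a number $\ell$ with $2^{z_k}T(\ell)<2^{-k}$ and $[W\uh\ell]\subseteq G_k$. For any oracle, let its $k$th \emph{mark} $\ell_k$ be the least $\ell>\ell_{k-1}$ such that $\Gamma(\ell_1,\dots,\ell_{k-1})$ halts in $\ell$ steps, reads only the first $\ell$ oracle bits, and has output at most $\ell$. The strings that end at one of their own marks form a computable set $I$. Apply Lemma~\ref{lem:pad}, inserting a block of length $h_k$ at the $k$th mark. The sequence $W$ has infinitely many marks, and at each of them \eqref{eq:Delta} holds and $[W\uh\ell_k]\subseteq G_k$.

The $k$th block occupies positions $p_k,\dots,p_k+h_k-1$ of $X$. Its first bit is $0$, and the decoder of Lemma~\ref{lem:pad} knows when that bit is next. A computable martingale that bets only on these bits succeeds, so $X$ is not Martin-L\"of random.

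Every inserted bit doubles $2^{n-\ell(n)}$. Therefore
\[
f(n)2^{-\ell(n)}=f(n)2^{-n}+\sum_k\delta_k(n),\qquad
\delta_k(n)=f(n)2^{-n}\sum_{i<h_k,\ p_k+i<n}2^{z_k+i},
\]
and $\sum_n\delta_k(n)=\Delta(z_k,p_k,h_k)$. By Lemma~\ref{lem:pad} and \eqref{eq:Delta}, $\Pot_f\M(X)<\infty$.

If $\delta_k(n)>0$, then $\ell(n)\ge\ell_k$, so $\M^A(X\uh n)\gtrsim2^{k-\ell(n)}$ by \eqref{eq:gain} and Lemma~\ref{lem:pad}. Taking the largest such $k$ gives $f(n)\M^A(X\uh n)\gtrsim\sum_k2^k\delta_k(n)$. Sum over $n$ and use \eqref{eq:Delta} to get $\Pot_f\M^A(X)=\infty$.
\end{proof}

\section{When is convergence necessary?}\label{sec:necessary}

List the halting programs of a standard universal prefix-free machine effectively and without repetition. For $j\ge1$, let $\tau_j$ be the output of the $j$th program, and let $w_j=2^{-l}$, where $l$ is its length. Infinitely many programs output the empty string, so we can order the list so that $|\tau_j|\le j$. Put $\Omega_t=\sum_{j\le t}w_j$ and $\Omega=\sum_jw_j$.

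\begin{defn}\label{def:slow}
Let $(s_k)_{k\ge1}$ be a computable sequence of rationals converging to $s$. A \emph{descent} is an infinite set $D$ of indices on which $s_k$ is strictly decreasing. It need not be computable. Given $D$, put $q_j=s_k$, where $k$ is the least member of $D$ with $k\ge j$. For a sequence $a=(a_j)_{j\ge1}$ of nonnegative reals, let
\[
\|a\|_D^2=\sup_t\sum_{j\le t}a_j^2\,2^{-j(q_j-q_t)}.
\]
The descent is \emph{slow} if $\sum_ja_j\sqrt{w_j}<\infty$ whenever $\|a\|_D<\infty$. We say that $s$ \emph{descends slowly} if it has a computable approximation all of whose descents are slow.
\end{defn}

Think of $a_j^2$ as energy that a measure spends at scale $j$ while the dimension appears to be $q_j$. Most of this energy is recovered once the approximation falls by much more than $1/j$. Meanwhile, a test must spend measure about $a_j\sqrt{w_j}$ in response. Slowness says that the test's total expense stays finite.

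\begin{prop}\label{prop:slow-suffices}
If $s\in(0,1)$ is $K$-trivial and descends slowly, then $\Pot_s\M(X)<\infty$ for every $s$-energy random $X$.
\end{prop}
\begin{proof}
Let $(s_k)$ witness slow descent. Let $X$ be $\mu$-random relative to $B$, with $\En_s(\mu)<c$ for a rational $c$. Suppose that $\Pot_s\M(X)=\infty$. By Lemmas~\ref{lem:tests} and~\ref{lem:captured},
\begin{equation}\label{eq:root}
\sum_n\sqrt{2^{sn}\m(X\uh n)}=\infty.
\end{equation}
By Proposition~\ref{prop:easy}, $s$ is not left-c.e., so $s_k>s$ for infinitely many $k$. The same proposition shows that $\En_r(\mu)=\infty$ for every rational $r>s$. Hence the rationals $r>s$ are those with $\En_r(\mu)>c$, and $B$ can enumerate them. It follows that $B$ computes $0=k_0<k_1<\cdots$ such that, for $i\ge1$,
\begin{equation}\label{eq:budget}
s<s_{k_{i+1}}<s_{k_i}\qquad\text{and}\qquad\sum_{|\tau|\le k_i}2^{s_{k_{i+1}}|\tau|}\mu[\tau]^2<c.
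\end{equation}
For $k_{i-1}<j\le k_i$, put $r_j=s_{k_{i+1}}$. Define
\[
\phi(\tau)=\max_{j\colon\tau_j=\tau}\sqrt{2^{r_j|\tau|}w_j},\qquad F(Y)=\sum_n\phi(Y\uh n).
\]
The maximum is attained because $w_j\to0$, say at $j(\tau)$. The function $F$ is $B$-lower semicomputable, and $F(X)=\infty$ by \eqref{eq:root}. Put $a_j=2^{r_j|\tau|/2}\mu[\tau]$ if $j=j(\tau)$ for some $\tau$, and $a_j=0$ otherwise. Then $\int F\,d\mu=\sum_ja_j\sqrt{w_j}$. We will contradict (R1) by showing that this is finite.

Fix a parity. Let $a'$ agree with $a$ on the intervals $(k_{i-1},k_i]$ with $i$ of that parity, and vanish elsewhere. Let $D$ consist of the $k_{i+1}$ for the same $i\ge1$. Then $D$ is a descent, and $q_j=r_j$ on the support of $a'$. Given $t$, let $k_{i+1}$ be the least member of $D$ that is at least $t$. Every $j\le t$ in the support of $a'$ has $|\tau_j|\le j\le k_i$ and
\[
(a_j')^22^{-j(q_j-q_t)}\le2^{q_t|\tau_j|}\mu[\tau_j]^2.
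\]
The strings $\tau_j$ for these $j$ are distinct, so \eqref{eq:budget} gives $\|a'\|_D^2\le c$. Thus $\sum_ja'_j\sqrt{w_j}<\infty$ for both parities.
\end{proof}

The rest of this section proves a converse.

\begin{prop}\label{prop:slow-needed}
Let $s\in(0,1)$ be $\Delta^0_2$. If $\Pot_s\M(X)<\infty$ for every $s$-energy random $X$, then $s$ descends slowly.
\end{prop}

Fix such an $s$. We try to force a counterexample to the hypothesis. The attempt must get stuck, and from the point where it does we extract the required approximation.

\subsection*{Patterns and conditions}

For $B\subseteq2^{<\omega}$, let $\mu_B$ be the probability measure that passes all the mass of $\sigma$ to $\sigma0$ when $\sigma\in B$, and divides it equally between $\sigma0$ and $\sigma1$ otherwise. Let $U^B$ be as in (R2).

A \emph{pattern} of \emph{height} $N$ is a pair $\beta=(B,N)$ with $B\subseteq2^{<N}$. Write $\En_q(\beta)=\En_q(\mu_B)$. This is a computable, and so continuous, function of $q\in(0,1)$. Let $U^\beta$ be the part of $U^B$ enumerated in $N$ steps using only queries of length less than $N$. A string is \emph{clear} in $\beta$ if neither it nor any extension of it lies in $B$.

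Say that $\beta'=(B',N')$ \emph{extends $\beta$ above} a set $H$ of strings if $N'\ge N$, $B'\cap2^{<N}=B$, and every member of $B'\smallsetminus B$ extends a member of $H$. In this case $U^\beta\subseteq U^{\beta'}$. The two measures agree up to level $N$, and $\mu_B$ splits equally from then on. So $e_n(\mu_{B'})\ge e_n(\mu_B)$, with equality for $n\le N$. Consequently, for $r\le q$,
\begin{equation}\label{eq:discount}
0\le\En_r(\beta')-\En_r(\beta)\le2^{-N(q-r)}\bigl(\En_q(\beta')-\En_q(\beta)\bigr).
\end{equation}

A \emph{condition} is a triple $(\beta,\sigma,c)$ such that $\sigma$ is clear in $\beta$, $\En_s(\beta)<c$, and no extension $\beta'$ of $\beta$ above $\{\sigma\}$ has both $\En_s(\beta')<c$ and $[\sigma]\subseteq U^{\beta'}$. Since $\mu_B(U^B)\le1/2$, the empty pattern and the empty string form a condition with any $c>\En_s(\lambda)$. A condition $(\beta',\sigma',c')$ \emph{refines} $(\beta,\sigma,c)$ if $\beta'$ extends $\beta$ above $\{\sigma\}$, $\sigma'$ properly extends $\sigma$, and $c'\le c$. Call a string $\tau$ \emph{heavy} if $2^{s|\tau|}\M(\tau)\ge1$.

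\begin{lem}\label{lem:stuck}
Some condition has no refinement whose string is heavy.
\end{lem}
\begin{proof}
Otherwise there is an infinite chain of refinements $(\beta_i,\sigma_i,c_i)$ with $\sigma_i$ heavy. Raising the height of a pattern preserves being a condition, so we may arrange that the heights tend to infinity. Let $B$ be the union of the patterns, and let $X=\bigcup_i\sigma_i$. Then $\En_s(\mu_B)=\sup_i\En_s(\beta_i)<\infty$. If $X\in U^B$, then $[\sigma_i]\subseteq U^{\beta_i}$ for large $i$, which is impossible for a condition. So $X$ is $s$-energy random. But it has infinitely many heavy prefixes, so $\Pot_s\M(X)=\infty$.
\end{proof}

Fix a condition $(\beta_0,\sigma_0,c_0)$ as in the lemma. A \emph{challenge} is a pair $(\beta,H)$, where $\beta$ extends $\beta_0$ above $\{\sigma_0\}$ and $H$ is a finite prefix-free set of proper extensions of $\sigma_0$, all clear in $\beta$. A \emph{reply} is an extension $\beta'$ of $\beta$ above $H$ with $[H]\subseteq U^{\beta'}$.

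\begin{lem}\label{lem:reply}
Let $(\beta,H)$ be a challenge such that $\En_s(\beta)<c_0$ and every member of $H$ is heavy. For every $\delta>0$, there is a reply $\beta'$ with $\En_s(\beta')<\En_s(\beta)+\delta$.
\end{lem}
\begin{proof}
Let $c=\min\{c_0,\En_s(\beta)+\delta\}$. Start with $\beta'=\beta$ and treat each $\tau\in H$ in turn. The triple $(\beta',\tau,c)$ is not a condition, by the choice of $(\beta_0,\sigma_0,c_0)$. So we can extend $\beta'$ above $\{\tau\}$ to get $[\tau]\subseteq U^{\beta'}$ while keeping $\En_s(\beta')<c$. The untreated members of $H$ remain clear.
\end{proof}

\subsection*{The approximation}

Choose rationals $0<s^-<s<s^+<1$, $\epsilon>0$, and $c_1$ such that
\[
\En_{s^+}(\beta_0)+2\epsilon<c_1<c_0.
\]
Fix a computable sequence of rationals $\tilde s_u\in[s^-,s^+]$ converging to $s$. Let $\nu_p$ be the uniform probability measure on $\{\rho0^\omega\colon|\rho|=p\}$.

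We construct integers $p_1<p_2<\cdots$ and rationals $s_1,s_2,\dots$, using a parameter $b\in\omega$ to be chosen below. We always take $p_k$ so large that $p_k/s^+>p_k+k$, and we take $p_1$ greater than $|\sigma_0|$ and the height of $\beta_0$. For rational $q\in[s^-,s^+]$, let $n(j,q)$ be the least $n$ such that $2^{qn-b-p_j}w_j\ge2$. Put $L_j=n(j,s^-)$. Then
\begin{equation}\label{eq:n}
p_j+j<n(j,q)\le L_j\qquad\text{and}\qquad2^{q\,n(j,q)-p_j}<2^{b+2}/w_j.
\end{equation}

Suppose that $p_1,\dots,p_k$ are defined, and let $\xi_k=2^{-b}\sum_{j\le k}w_j\nu_{p_j}$. Call $q$ \emph{$k$-good} if every challenge $(\beta,H)$ whose height and string lengths are at most $L_k$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\En_q(\beta)>c_1$;
\item[(ii)] $2^{q|\tau|}\xi_k[\tau]<2$ for some $\tau\in H$;
\item[(iii)] there is a reply $\beta'$ with $\En_q(\beta')<\En_q(\beta)+\epsilon2^{-k}$.
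\end{enumerate}
There are finitely many such challenges, so this is an open, $\Sigma^0_1$ condition on $q$. Search for some $u\ge k$, together with witnesses that $\tilde s_u$ is $k$-good. Put $s_k=\tilde s_u$. Choose $p_{k+1}$ greater than $L_k$ and the heights of all the replies found as witnesses.

\begin{lem}\label{lem:total}
If $b$ is large enough, then every search terminates.
\end{lem}
\begin{proof}
The construction is uniform in $b$. So $\sum_b2^{-b/2}\sum_jw_j\nu_{p_j}$ is a finite left-c.e.\ measure, where the inner sum runs over the $p_j$ that become defined with parameter $b$. It is at most $C\M$ for some $C$. If $2^{b/2}\ge C$, then $\xi_k[\tau]\le\M(\tau)$ whenever $\xi_k$ is defined.

For such a $b$, consider a challenge for which (i) and (ii) fail at $q=s$. Then $\En_s(\beta)<c_0$ and all members of $H$ are heavy, so (iii) holds by Lemma~\ref{lem:reply}. Thus $s$ is $k$-good, and hence so is $\tilde s_u$ for all large $u$.
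\end{proof}

Fix such a $b$. Then $(s_k)$ is a computable approximation to $s$.

\begin{proof}[Proof of Proposition~\ref{prop:slow-needed}]
Suppose that a descent $D=\{k_1<k_2<\cdots\}$ of $(s_k)$ is not slow. Put $k_0=0$, and note that $s_{k_i}>s$. Take $a$ with $\|a\|_D<\infty$ and $\sum_ja_j\sqrt{w_j}=\infty$. By scaling, we may assume that $\|a\|_D^2\le\delta$ for a small $\delta<1$, fixed below. In particular, $a_j<1$. Call $j$ \emph{active} if $a_j\sqrt{w_j}\ge2^{-j}$. For active $j$, define the integer $d_j\in[1,j]$ by
\[
2^{-d_j}\le a_j\sqrt{w_j}<2^{1-d_j}.
\]
The sum of $2^{-d_j}$ over the active $j$ diverges.

We extend $\beta_0$ step by step above $\{\sigma_0\}$, while shrinking a clopen set $F$ that is initially $[\sigma_0]$. No string that we add will be a prefix of a member of the current $F$. So the current measure agrees on $F$ with $\theta\lambda$, for a constant $\theta$ determined by $\beta_0$ and $\sigma_0$.

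\emph{Step $j$, for active $j$.} At this point the height is at most $p_j$, and $F$ is a union of cylinders of length $p_j$. Raise the height to $p_j$, and let $n=n(j,q_j)$. For each $\rho$ of length $p_j$ with $[\rho]\subseteq F$, add the strings $\rho0^i$ with $d_j\le i<n-p_j$ to the pattern, and remove $[\rho0^{d_j}]$ from $F$. The new height is $n\le L_j<p_{j+1}$. Call the strings $\rho0^{n-p_j}$ the \emph{targets} of this step.

The step moves all the mass of $[\rho0^{d_j}]$ onto its target, and it multiplies $\lambda(F)$ by $1-2^{-d_j}$. By the definition of $n(j,q_j)$, each target $\tau$ satisfies
\begin{equation}\label{eq:target}
2^{q_j|\tau|}\xi_k[\tau]\ge2\qquad\text{for all }k\ge j.
\end{equation}
At most $2^{p_j}$ cylinders are affected, each of mass $\theta2^{-p_j-d_j}$. So $e_m$ increases by at most $\theta^24^{-d_j}2^{-p_j}\min\{1,2^{n-m}\}$. By \eqref{eq:n}, $\En_{q_j}$ increases by at most
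\[
C'4^{-d_j}2^{q_jn-p_j}\le Ca_j^2,
\]
where $C'$ and $C$ depend only on $\theta$, $s^\pm$, and $b$. Since $p_j\ge j$, \eqref{eq:discount} shows that for $q\le q_j$ the increase in $\En_q$ is at most $Ca_j^22^{-j(q_j-q)}$. We choose $\delta$ so that $C\delta\le\epsilon$.

\emph{Stage $i\ge1$.} Start from $\beta_{i-1}$, which has height less than $p_{k_{i-1}+1}$. Perform the active steps $j\in(k_{i-1},k_i]$ in increasing order. For each of them, $q_j$ is equal to $q:=s_{k_i}$. Let $\beta$ be the resulting pattern, and let $H$ be the set of targets from this stage. Different targets lie in disjoint removed cylinders. So $(\beta,H)$ is a challenge, with height and string lengths at most $L_{k_i}$.

Inductively, each earlier stage $l$ ended with a reply that increased $\En_{s_{k_l}}$ by less than $\epsilon2^{-k_l}$. By \eqref{eq:discount}, the same bound holds for its effect on $\En_q$. Therefore
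\[
\En_q(\beta)\le\En_{s^+}(\beta_0)+C\sum_{j\le k_i}a_j^22^{-j(q_j-q_{k_i})}+\sum_{1\le l<i}\epsilon2^{-k_l}<c_1-\epsilon2^{-k_i}.
\]
So (i) fails, and (ii) fails by \eqref{eq:target}. The search that defined $s_{k_i}$ must have found a reply as in (iii). Let $\beta_i$ be that reply. Its height is less than $p_{k_i+1}$, it adds strings only above targets, and
\[
\En_s(\beta_i)\le\En_q(\beta_i)<c_1<c_0.
\]
This completes the construction.

The heights tend to infinity. Let $B$ be the union of the patterns. All the $\mu_B$-mass of each removed cylinder sits on its target, which is covered by $U^B$. So after every stage,
\[
\mu_B([\sigma_0]\smallsetminus U^B)\le\theta\lambda(F).
\]
Since $\sum2^{-d_j}$ diverges, $\lambda(F)\to0$. Hence $[\sigma_0]\smallsetminus U^B$ is a $\mu_B$-null $\Pi^0_1[B]$-class. Its members are not $\mu_B$-random relative to $B$, so they lie in $U^B$, and the class is empty. By compactness, $[\sigma_0]\subseteq U^{\beta_i}$ for some $i$. This contradicts the fact that $(\beta_0,\sigma_0,c_0)$ is a condition.
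\end{proof}

\section{Characterizing energy randomness}

\begin{proof}[Proof of Theorem~\ref{thm:s}]
The oracle $s$ computes $f(n)=2^{sn}$ and $|f|=1/(1-2^{s-1})$. So (1) follows from Corollary~\ref{cor:positive} and Proposition~\ref{prop:counter-s}. Since $K$-trivial reals are $\Delta^0_2$, part (2) follows from (1) and Propositions~\ref{prop:slow-suffices} and~\ref{prop:slow-needed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
Let $A=|f|$. Martin-L\"of random sequences are $f$-energy random because $\En_f(\lambda)=|f|$. Sequences with $\Pot_f\M^A(X)<\infty$ are $f$-energy random by Corollary~\ref{cor:positive}.

Conversely, let $X$ be $\mu$-random relative to $B$, with $\En_f(\mu)<\infty$. The numbers $g_n=2^ne_n(\mu)$ are nondecreasing. If they are bounded by $C$, then Cauchy--Schwarz gives $\mu(V)^2\le C\lambda(V)$ for clopen $V$, and hence for open $V$. Every Martin-L\"of test then has a computable subsequence that is a $\mu$-test, so $X$ is Martin-L\"of random. If they are unbounded, then the estimate
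\[
\sum_{n\ge N}f(n)2^{-n}\le\En_f(\mu)/g_N
\]
shows that $B$ computes $A$. Proposition~\ref{prop:easy} gives $\Pot_f\M^A(X)<\infty$. This proves (1).

If $A$ is $K$-trivial, then Proposition~\ref{prop:easy} and Corollary~\ref{cor:positive} show that \eqref{eq:f} characterizes $f$-energy randomness. If it is not, then the sequence from Proposition~\ref{prop:counter-f} satisfies \eqref{eq:f}, but by (1) it is not $f$-energy random.
\end{proof}

\begin{rem}
Let $f(n)=2^{n/2}$ when $n$ is a power of $2$, and $f(n)=0$ otherwise. This $f$ is not amicable, but $|f|$ is computable, so \eqref{eq:f} characterizes $f$-energy randomness. On the other hand, $f(n)=\sum_{1\le j\le n}2^jw_j$ is computable and amicable with $|f|=2\Omega$, so the characterization fails for it.
\end{rem}

\section{Applications}

We now evaluate the criterion of Theorem~\ref{thm:s} in the cases listed in Corollary~\ref{cor:main}.

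\subsection*{\texorpdfstring{$1/2$}{1/2}-bases}

Greenberg, Miller, and Nies \cite{GMN} proved that a set $S$ is a $1/2$-base if and only if it has a computable approximation $(S_u)$ with
\begin{equation}\label{eq:cost}
\sum_u\sqrt{\Omega_u-\Omega_{x_u}}<\infty.
\end{equation}
Here $x_u$ is the least $x<u$ with $S_u(x)\ne S_{u-1}(x)$, and stages with no such $x$ are omitted. The choice of $\Omega$ and of its increasing approximation is immaterial.

\begin{prop}\label{prop:half}
Every $1/2$-base $s\in(0,1)$ descends slowly.
\end{prop}
\begin{proof}
Approximate the binary expansion of $s$ as in \eqref{eq:cost}, and put $s_k=0.(S_k\uh k)$. Let $D$ be a descent, let $\|a\|_D<\infty$, and let $k(j)$ be the least member of $D$ that is at least $j$. For $u\le\infty$, let $J_u$ be the set of $j$ such that $u$ is the first stage after $k(j)$ with $x_u<j$, where $u=\infty$ means that there is no such stage. For finite $u$ we have $J_u\subseteq(x_u,u)$.

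If $j\le t$ both lie in $J_u$, then $k(j)\le k(t)<u$, so $S_{k(j)}\uh j=S_{k(t)}\uh j$. Hence $q_j-q_t\le2^{-j}$ and $2^{-j(q_j-q_t)}\ge1/2$. It follows that $\sum_{j\in J_u}a_j^2\le2\|a\|_D^2$. Cauchy--Schwarz on each $J_u$ gives
\[
\sum_ja_j\sqrt{w_j}\le\sqrt2\,\|a\|_D\Bigl(\sqrt\Omega+\sum_u\sqrt{\Omega_u-\Omega_{x_u}}\Bigr)<\infty.\qedhere
\]
\end{proof}

\subsection*{Right-c.e.\ dimensions}

\begin{prop}\label{prop:right}
If $s\in(0,1)$ is right-c.e.\ and descends slowly, then $s$ is computable from each half of $\Omega$.
\end{prop}
\begin{proof}
We may assume that $s$ is not computable, and so not left-c.e. Let $(s_k)$ witness slow descent. The set $\{k\colon s_k>s\}$ is infinite and c.e., so there is a computable descent $D$ with $s<q_j<1$ for all $j$. There is a constant $C_0$ such that
\begin{equation}\label{eq:uniform}
\sum_ja_j\sqrt{w_j}\le C_0\|a\|_D\qquad\text{for all }a.
\end{equation}
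Otherwise we could choose $a^{(n)}$ of norm at most $1$ with left side at least $2^n$, and then $\sum_n2^{-n}a^{(n)}$ would contradict slowness.

Let $\pi(Y)$ denote either the even bits or the odd bits of $Y$, the choice being fixed, and suppose that $\pi(\Omega)$ does not compute $s$. For $1\le n<t$, let $d$ be greatest with $4^{-d}\ge\Omega_t-\Omega_n$, and define the clopen set
\[
Q(n,t)=\{\pi(Y)\colon|0.(Y\uh2d)-\Omega_t|\le4^{-d}\}.
\]
We have $\pi(\Omega)\in Q(n,t)$ as soon as $\Omega-\Omega_t\le\Omega_t-\Omega_n$. So given $n$, the oracle $\pi(\Omega)$ can find a $t$ with $\pi(\Omega)\in Q(n,t)$. As it does not compute $s$, this $t$ satisfies $q_t-s>n^{-1/2}$ for infinitely many $n$. Put
\[
V(N,N')=\bigcup\{Q(n,t)\colon N\le n<t\le N'\text{ and }q_t-q_{N'}>n^{-1/2}\}.
\]
These sets increase with $N'$. Their union $V(N,\infty)$ contains $\pi(\Omega)$, for every $N$.

We claim that there is a constant $C$ such that, for all $N_0\le N_1\le\cdots\le N_r$,
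\begin{equation}\label{eq:windows}
\sum_{l<r}\lambda(V(N_l,N_{l+1}))\le C.
\end{equation}
By taking a limit, the same bound then holds with $N_r=\infty$. Write $w(J)=\sum_{j\in J}w_j$, and for $i\ge0$ consider the pairwise disjoint intervals of integers
\[
J_{l,i}=\{j\in(N_l,N_{l+1}]\colon j\ge4^i\text{ and }2^{-i-1}<q_j-q_{N_{l+1}}\le2^{-i}\}.
\]
If $Q(n,t)$ contributes to $V(N_l,N_{l+1})$, then every $j\in(n,t]$ has $q_j-q_{N_{l+1}}>j^{-1/2}$. So $(n,t]$ lies in a maximal interval $R$ of $\bigcup_iJ_{l,i}$.

Fix such an $R$, and let $d_R$ be greatest with $4^{-d_R}\ge w(R)$. For every $(n,t]\subseteq R$, each $Y$ in the definition of $Q(n,t)$ has $0.(Y\uh2d_R)$ within $3\cdot4^{-d_R}$ of $\Omega_{\max R}$. This leaves at most $7$ possibilities for $Y\uh2d_R$. So the union of these $Q(n,t)$ has measure at most $7\cdot2^{-d_R}\le14\sqrt{w(R)}$. Each $R$ is a union of intervals $J_{l,i}$, so the left side of \eqref{eq:windows} is at most $14\sum_{l,i}\sqrt{w(J_{l,i})}$.

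Set $a_j=\sqrt{w_j/w(J_{l,i})}$ for $j\in J_{l,i}$, and $a_j=0$ elsewhere. Then $\sum_ja_j\sqrt{w_j}=\sum_{l,i}\sqrt{w(J_{l,i})}$. Fix $t$, and let $j\le t$ lie in $J_{l,i}$. If $q_j-q_t\ge2^{-i-2}$, then $j(q_j-q_t)\ge\sqrt j/4$. If not, then
\[
N_l<t<N_{l+1}\qquad\text{and}\qquad2^{-i-2}<q_t-q_{N_{l+1}}\le2^{-i},
\]
which is possible for at most two pairs $(l,i)$. Hence $\|a\|_D^2\le2+\sum_j2^{-\sqrt j/4}$. Now \eqref{eq:uniform} proves the claim.

Finally, fix $d$. For $\rho$ of length $2d$, let $N_\rho$ be the least $t$ with $\Omega_t\ge0.\rho$, and let $N'_\rho$ be the least $t$ with $\Omega_t\ge0.\rho+4^{-d}$. Either may be infinite. Let
\[
T_d=\bigcup_{\rho\colon N_\rho<\infty}\{Y\in[\rho]\colon\pi(Y)\in V(N_\rho,N'_\rho)\}.
\]
This is $\Sigma^0_1$ uniformly in $d$, because we can enumerate $V(N_\rho,N')$ for each finite $N'\le N'_\rho$. The string $\rho$ prescribes $d$ bits outside the half $\pi(Y)$, so \eqref{eq:windows} gives $\lambda(T_d)\le C2^{-d}$. For $\rho=\Omega\uh2d$ we have $N_\rho<\infty=N'_\rho$, so $\Omega\in T_d$. This contradicts the randomness of $\Omega$.
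\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A strictly increasing approximation has no descents, so every left-c.e.\ real descends slowly. The first three assertions now follow from Theorem~\ref{thm:s} and Propositions~\ref{prop:half} and~\ref{prop:right}. Bienvenu, Greenberg, Ku\v{c}era, Nies, and Turetsky \cite{BGKNT} showed that some $K$-trivial set is not a $1/2$-base. It can be taken to be c.e., since every $K$-trivial set is computable from a c.e.\ one \cite{Nies}. Let $s$ be the real with this binary expansion. Then $s$ is left-c.e.\ and $K$-trivial, while $1-s$ is right-c.e.\ and not a $1/2$-base.
\end{proof}

\begin{rem}
When $s$ is not $K$-trivial, Theorem~\ref{thm:s} rules out \eqref{eq:s} as a characterization, but it does not supply a substitute. For left-c.e.\ $s$ there is one: $X$ is $s$-energy random if and only if $\Pot_s\M^s(X)<\infty$ or $\Pot_r\M(X)<\infty$ for some rational $r\in(s,1)$. Sufficiency follows from Corollary~\ref{cor:positive}. For necessity, let $X$ be $\mu$-random relative to $B$, with $\En_s(\mu)<\infty$. If $\En_r(\mu)<\infty$ for some rational $r\in(s,1)$, apply Proposition~\ref{prop:easy} in dimension $r$. Otherwise $B$ enumerates the rationals above $s$, so it computes $s$, and Proposition~\ref{prop:easy} applies with $A=s$. We do not know a complexity characterization that is valid for every $s$.
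\end{rem}

\begin{thebibliography}{99}

\bibitem{ABS}
Kelty Allen, Laurent Bienvenu, and Theodore~A. Slaman.
\newblock On zeros of Martin-L\"of random Brownian motion.
\newblock {\em J. Log. Anal.}, 6(9):1--34, 2014.

\bibitem{BD}
Laurent Bienvenu and Rod Downey.
\newblock Kolmogorov complexity and Solovay functions.
\newblock In {\em STACS 2009}, pages 147--158, 2009.

\bibitem{BGKNT}
Laurent Bienvenu, Noam Greenberg, Anton\'{\i}n Ku\v{c}era, Andr\'e Nies, and Dan Turetsky.
\newblock Coherent randomness tests and computing the $K$-trivial sets.
\newblock {\em J. Eur. Math. Soc.}, 18:773--812, 2016.

\bibitem{DM}
Adam~R. Day and Joseph~S. Miller.
\newblock Randomness for non-computable measures.
\newblock {\em Trans. Amer. Math. Soc.}, 365(7):3575--3591, 2013.

\bibitem{DK}
David Diamondstone and Bj{\o}rn Kjos-Hanssen.
\newblock Martin-L\"of randomness and Galton--Watson processes.
\newblock {\em Ann. Pure Appl. Logic}, 163(5):519--529, 2012.

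\bibitem{DH}
Rodney~G. Downey and Denis~R. Hirschfeldt.
\newblock {\em Algorithmic Randomness and Complexity}.
\newblock Springer, 2010.

\bibitem{GMN}
Noam Greenberg, Joseph~S. Miller, and Andr\'e Nies.
\newblock Computing from projections of random points.
\newblock {\em J. Math. Log.}, 20(1), 2020. arXiv:1707.00256.

\bibitem{HNS}
Denis~R. Hirschfeldt, Andr\'e Nies, and Frank Stephan.
\newblock Using random sets as oracles.
\newblock {\em J. Lond. Math. Soc. (2)}, 75(3):610--622, 2007.

\bibitem{MR}
Joseph~S. Miller and Jason Rute.
\newblock Energy randomness.
\newblock arXiv:1509.00524, 2015.

\bibitem{Nies}
Andr\'e Nies.
\newblock Lowness properties and randomness.
\newblock {\em Adv. Math.}, 197(1):274--305, 2005.

\bibitem{Rei}
Jan Reimann.
\newblock Effectively closed sets of measures and randomness.
\newblock {\em Ann. Pure Appl. Logic}, 156(1):170--182, 2008.

\bibitem{RS}
Jan Reimann and Theodore~A. Slaman.
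\newblock Measures and their random reals.
\newblock {\em Trans. Amer. Math. Soc.}, 367(7):5081--5097, 2015.

\end{thebibliography}

\end{document}
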